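\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\M}{\overline{\operatorname{M}}}
\newcommand{\MM}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{CB}(A,1)}
\newcommand{\D}{\mathbb{D}^{\sL_m}_{1,\vec c}}
\newcommand{\V}{\mathbb{V}^{\sL_m}_{1,\vec c}}

\begin{document}
\title[Determinants and level one conformal blocks divisors]{Vandermonde determinants and the cone of type A, level one conformal blocks divisors}
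\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giansiracusa and Gibney that the cone of type $A$, level one conformal blocks divisors on $\M_{0,n}$ is finitely generated. The conformal block is a determinant whose coordinates are products of differences of the marked points. Counting the factors that vanish on each boundary divisor shows that the divisor class is piecewise linear in the parameters. No geometric invariant theory, intersection numbers, or Chern class formula is needed. The same determinant identifies the induced morphisms with maps to GIT quotients.
\end{abstract}

\maketitle

\section{Introduction}
Conformal field theory is a rich source of morphisms from $\M_{0,n}$ to projective varieties. A simple Lie algebra, a level, and $n$ weights determine a vector bundle of conformal blocks, and Fakhruddin showed that in genus zero this bundle is globally generated \cite[Lemma 2.5]{Fak}. For fixed $n$ one obtains infinitely many semi-ample divisors, and it is natural to ask which cone they span and which morphisms they define.

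Giansiracusa and Gibney answered both questions for $\sL_m$ at level one \cite{GG}. We show that both answers can be read off from one determinant.

\subsection{Finite generation}
We work over $\CC$ and fix $n\ge4$. The level one weights of $\sL_m$ are the fundamental weights $\omega_1,\ldots,\omega_{m-1}$ and $\omega_0=\omega_m=0$. For $\vec c\in\{0,\ldots,m\}^n$, let $\V$ be the level one bundle with weights $(\omega_{c_1},\ldots,\omega_{c_n})$, and let $\D$ be its first Chern class. Write $\CB$ for the set of these classes, over all $m\ge2$ and all $\vec c$.

\begin{theorem}[{\cite[Theorem 1.1]{GG}}]\label{thm:finite}
Finitely many elements of $\CB$ generate the cone that $\CB$ spans in $\N^1(\M_{0,n})$. Hence only finitely many extremal rays of $\Nef(\M_{0,n})$ are spanned by elements of $\CB$.
\end{theorem}

The proof in \cite{GG}, which is also the one described in the survey \cite[\S3.1.3]{BF}, starts from morphisms to GIT quotients constructed in \cite{Gia}. The degrees of the GIT polarizations on F-curves are computed by an induction using the Gale transform, and are matched with Fakhruddin's Chern class computations. Finiteness then comes from variation of GIT \cite{Tha,DH}. Bolognesi and Giansiracusa later replaced the induction by a factorization theorem for the quotients \cite{BG}.

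The proof given here uses none of these steps. From the rank of $\V$, its global generation, and the standard description of its fiber over a smooth curve, we derive a formula for $\D$ that is visibly piecewise linear in $(m,\vec c)$ (Theorem \ref{thm:formula}). Theorem \ref{thm:finite} follows at once.

Two ingredients have close precedents. When all $c_i=1$, our determinant is a multiple of the conformal block found by Varchenko for $m=2$ \cite{Var} and by Rim\'anyi and Varchenko for all $m$ \cite{RV}; see also \cite[\S2.4]{RSV}. In general it is a version of the familiar free fermion correlator, and of the determinantal construction of invariants (cf.\ \cite{Bel}). The counting argument in Lemma \ref{lem:deal} is Fedorchuk's \cite[Proposition 3.3]{Fed}. He starts from a formula for the divisor class and deduces base point freeness. We argue in the opposite direction, and so obtain a new derivation of a formula equivalent to the known one (Remark \ref{rem:Fak}).

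\subsection{Induced morphisms}
Let $V_{d,k}\subseteq(\PP^d)^k$ be the closure of the locus $U_{d,k}$ of $k$-tuples of distinct points on a rational normal curve, and let $\M_{0,\vec x}$ be Hassett's space of $\vec x$-weighted stable rational curves \cite{Has}.

\begin{theorem}[{\cite[Theorems 1.2 and 3.2]{GG}}]\label{thm:morphism}
Suppose that $\D\ne0$, with $0\le c_i<m$, and let $\vec x\in\mathbb{Q}^k$ list the nonzero numbers $c_i/m$. Then $\sum c_i=m(d+1)$ for an integer $1\le d\le k-3$, and $\D$ is the pullback of the GIT polarization along a composition
\[
\M_{0,n}\overset{\pi}{\longrightarrow}\M_{0,k}\overset{\rho}{\longrightarrow}\M_{0,\vec x}\longrightarrow V_{d,k}\quotient_{\vec c}\SL_{d+1}.
\]
Here $\pi$ forgets the points of weight zero, $\rho$ is Hassett's reduction, and the last arrow is a birational morphism given on the interior by the Veronese embedding.
\end{theorem}

When $d=1$ the weights sum to $2$, and $\M_{0,\vec x}$ is to be read with the weights slightly increased. The proofs in \cite{GG,BG} take the morphism from \cite{Gia} and compare two divisor classes by restricting to the boundary. We observe that the conformal block and the map to the quotient have the same coordinates. This also constructs the morphism.

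\bigskip

\emph{Organization of the paper:} In \S\ref{sec:formula} we write down the conformal block and compute its divisor class. Theorem \ref{thm:finite} is deduced in \S\ref{sec:finite}, and Theorem \ref{thm:morphism} in \S\ref{sec:GIT}.

\section{Conformal blocks as determinants}\label{sec:formula}
The goal of this section is the following formula. Put $[n]=\{1,\ldots,n\}$ and $c_I=\sum_{i\in I}c_i$. We index the boundary divisors $\delta_I$ by the side of the node not containing the $n$th point, so that $I\subseteq[n-1]$ and $2\le|I|\le n-2$. Let $\psi_i$ be the $i$th cotangent class. Write $t_+=\max\{t,0\}$ and
\[
g_m(t):=\sum_{q\ge1}(t-qm)_+ .
\]

\begin{theorem}\label{thm:formula}
If $m$ divides $\sum c_i$, then
\begin{equation}\label{eq:formula}
\D=g_m(c_{[n-1]})\,\psi_n-\sum_I g_m(c_I)\,\delta_I .
\end{equation}
\end{theorem}

\subsection{Setup}
Let $W=\bigotimes_{i=1}^n\bigwedge^{c_i}\CC^m$. Let $X\in\sL_m$ be the highest root vector, $Xv=v^{(m)}e_1$, where $v^{(a)}$ is the $a$th coordinate of $v$. Write $X_i$ for its action on the $i$th factor of $W$. We use four standard facts.

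\begin{enumerate}
\item[(a)] The bundle $\V$ has rank one if $m$ divides $\sum c_i$, and is zero otherwise (\cite[\S5.2]{Fak}; see also \cite[Example 2.8]{BG}).
\item[(b)] The natural map $W\otimes\OO_{\M_{0,n}}\to\V$ is surjective \cite[Lemma 2.5]{Fak}. Thus the dual of each fiber is a subspace of $W^*$.
\item[(c)] At $(\PP^1,z_1,\ldots,z_n)$, with the $z_i\in\CC$ distinct, this subspace consists of the $\sL_m$-invariant forms $\Phi$ with $\Phi\circ T^2=0$, where $T=\sum z_iX_i$ \cite[Proposition 4.1]{Bea}.
\item[(d)] Placing $z_n$ at $\infty$ defines a map $\MM_{0,n}\to\PP^{n-3}$, whose target is the space of nonconstant tuples $(z_1,\ldots,z_{n-1})$ up to translation and scaling. This map extends to $\M_{0,n}$. It pulls $\OO(1)$ back to $\psi_n$, and the hyperplane $z_i=z_j$ back to $\sum_{I\ni i,j}\delta_I$ \cite[\S4]{Kap}.
\end{enumerate}

For the rest of this section let $\sum c_i=mr$, with $r$ an integer. A \emph{tableau} for $(m,\vec c)$ is a sequence $\tau=(J_1,\ldots,J_m)$ of $r$-element subsets of $[n]$ such that each $i$ lies in exactly $c_i$ of them. Set
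\[
\Delta(J):=\prod_{i,j\in J,\ i<j}(z_j-z_i),\qquad s_\tau:=\Delta(J_1)\cdots\Delta(J_m).
\]
For $|J|=r$, the product $\Delta(J)$ is the Vandermonde determinant of the vectors $\nu(z_i)$, $i\in J$, where $\nu(z)=(1,z,\ldots,z^{r-1})$.

\subsection{Proof of Theorem \ref{thm:formula}}
We first count the factors of $s_\tau$ that vanish when a set of points collides. We then show that the $s_\tau$ are the coordinates of the conformal block, and finish by removing their common zeros.

\subsubsection{Counting factors}

\begin{lemma}\label{lem:deal}
For every $I\subseteq[n]$ and every tableau,
\[
\sum_{a=1}^m\binom{|J_a\cap I|}{2}\ge g_m(c_I).
\]
Equality holds if the numbers $|J_a\cap I|$ differ pairwise by at most one, and for each $I$ there is a tableau with this property.
\end{lemma}

\begin{proof}
The numbers $n_a=|J_a\cap I|$ sum to $c_I$, so
\[
\sum_a\binom{n_a}{2}=\sum_{q\ge1}\sum_a(n_a-q)_+\ \ge\ \sum_{q\ge1}(c_I-qm)_+ .
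\]
If the $n_a$ differ by at most one, then for each $q$ no two of the integers $n_a-q$ have opposite signs, and equality holds.

Make a deck of $mr$ cards, with $c_i$ consecutive cards labeled $i$ and with the labels in $I$ on top. Deal it in rotation into $m$ hands. Since $c_i\le m$, no hand receives a label twice, so the hands form a tableau. The top $c_I$ cards are shared as evenly as possible, as required.
\end{proof}

\subsubsection{The determinant}

\begin{proposition}\label{prop:det}
There is a morphism $f_{m,\vec c}$ from $\M_{0,n}$ to a projective space such that $f_{m,\vec c}^*\OO(1)=\V$ and, for distinct $z_1,\ldots,z_n\in\CC$,
\[
f_{m,\vec c}(\PP^1,z_1,\ldots,z_n)=[s_\tau(z)]_\tau .
\]
\end{proposition}

\begin{proof}
By (a) and (b), sending a point to the dual of its fiber is a morphism $\M_{0,n}\to\PP(W^*)$ that pulls $\OO(1)$ back to $\V$. To evaluate it at $z$, define $\Phi\in W^*$ by
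\[
\Phi\Bigl(\bigotimes_{i=1}^n v_{i1}\wedge\cdots\wedge v_{ic_i}\Bigr):=\det\bigl(v_{ij}\otimes\nu(z_i)\bigr),
\]
the determinant of $mr$ column vectors in $\CC^m\otimes\CC^r$. This form is $\SL_m$-invariant, because $\SL_m$ acts on $\CC^m\otimes\CC^r$ with determinant one.

Let $R_{a,b}$ be the row vector with entries $v_{ij}^{(a)}z_i^b$. The rows of our matrix are the $R_{a,b}$ with $1\le a\le m$ and $0\le b\le r-1$. The operator $\exp(tT)$ replaces $v_{ij}$ by $v_{ij}+tz_iXv_{ij}$, so it replaces $R_{1,b}$ by $R_{1,b}+tR_{m,b+1}$ and fixes the other rows. For $b<r-1$ this is an elementary row operation. Only the change in the single row $R_{1,r-1}$ can affect the determinant, so $\Phi\circ\exp(tT)$ has degree at most one in $t$. Hence $\Phi\circ T^2=0$.

Now take the $v_{ij}$ to be standard basis vectors, distinct for each fixed $i$, and let $J_a$ be the set of $i$ for which $e_a$ is among the $v_{ij}$. After reordering columns, the matrix is block diagonal, and its $a$th block has the columns $\nu(z_i)$, $i\in J_a$. The determinant is zero unless every block is square. In that case $\tau=(J_1,\ldots,J_m)$ is a tableau and the determinant is $\pm s_\tau(z)$, with a sign independent of $z$. Each tableau arises from exactly one standard basis vector of $W$.

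Tableaux exist by Lemma \ref{lem:deal}, so $\Phi\ne0$. By (a) and (c), $\Phi$ spans the dual of the fiber. Dropping the coordinates that vanish identically and changing signs gives $f_{m,\vec c}$.
\end{proof}

\subsubsection{Common zeros}
As a polynomial in $z_n$, every $s_\tau$ has degree $(r-1)c_n$ and leading coefficient $s'_\tau=\prod_a\Delta(J_a\cap[n-1])$. Letting $z_n\to\infty$, we see that in the coordinates of (d) the map $f_{m,\vec c}$ is $[s'_\tau]_\tau$.

Each set $J_a\cap[n-1]$ has $r-1$ or $r$ elements, so by Lemma \ref{lem:deal} every $s'_\tau$ is a product of $g_m(c_{[n-1]})$ differences $z_j-z_i$. By (d), it is a section of $g_m(c_{[n-1]})\psi_n$ with divisor
\[
\sum_I\sum_{a=1}^m\binom{|J_a\cap I|}{2}\,\delta_I .
\]
By Lemma \ref{lem:deal} again, the fixed part of the linear system spanned by these sections is $\sum_Ig_m(c_I)\delta_I$. The class $f_{m,\vec c}^*\OO(1)$ is the moving part of this system, which proves \eqref{eq:formula}. \qed

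\begin{remark}\label{rem:Fak}
A reader who grants Fakhruddin's Chern class formula, as is done in \cite{GG}, can reach \eqref{eq:formula} in a few lines. Let $h(t)=u(m-u)$, where $u\in\{0,\ldots,m-1\}$ is the residue of $t$ modulo $m$. The formula of \cite[\S3]{Fak} can be written (cf.\ \cite[\S3]{Fed}) as
\[
2m\,\D=\sum_{i=1}^nh(c_i)\psi_i-\sum_Ih(c_I)\delta_I .
\]
Replace $h(c_n)$ by the equal number $h(c_{[n-1]})$, substitute $h(t)=2m\,g_m(t)+t(m-t)$, and note that $g_m(c_i)=0$. The terms coming from $t(m-t)$ cancel by the relations $\psi_n=\sum_{I\ni i,j}\delta_I$ and $\psi_i+\psi_n=\sum_{I\ni i}\delta_I$, leaving \eqref{eq:formula}.
\end{remark}

\section{Finite generation of $\CB$}\label{sec:finite}
We now deduce Theorem \ref{thm:finite}. As in \cite[\S4]{GG}, the reason for finiteness is piecewise linearity, but here it is apparent from the formula.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
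The right side of \eqref{eq:formula} does not involve $c_n$ and makes sense for real parameters. It defines a map
\[
\theta:K:=\{(m,c_1,\ldots,c_{n-1})\in\mathbb{R}^n: 0\le c_i\le m\}\longrightarrow\N^1(\M_{0,n}).
\]
A lattice point of $K$ with $m\ge2$ can be completed by some $c_n\in\{0,\ldots,m-1\}$ so that $m$ divides $\sum c_i$. By Theorem \ref{thm:formula}, $\theta$ sends such points into $\CB$, and by (a) every nonzero element of $\CB$ is obtained this way.

On $K$, the terms $(c_I-qm)_+$ with $q\ge n-1$ vanish. The hyperplanes $c_I=qm$, for $I\subseteq[n-1]$ and $1\le q\le n-2$, cut $K$ into finitely many closed rational polyhedral cones. On each of these, every term $(c_I-qm)_+$ is linear, and so is $\theta$. Choose a finite set $G$ of nonzero lattice points of $K$ that contains generators for each of these cones. After doubling, all points of $G$ have $m\ge2$. Then $\theta(G)\subseteq\CB$, and every element of $\theta(K)$ is a nonnegative combination of $\theta(G)$.
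\end{proof}

\begin{remark}
The formula also shows that the cone is full-dimensional, which \cite{GG} deduces from \cite[Theorem 4.3]{Fak}. For $S\subseteq[n-1]$ with $|S|\ge3$, take $m=|S|-1$ and let $(c_1,\ldots,c_{n-1})$ be the indicator vector of $S$. The resulting class is $\psi_n-\sum_{I\supseteq S}\delta_I$. These classes are related by an invertible triangular matrix to Kapranov's basis $\{\psi_n\}\cup\{\delta_I:|I|\ge3\}$ of $\Pic(\M_{0,n})$.
\end{remark}

\section{$\CB$ and GIT}\label{sec:GIT}
This section, which is not needed for finite generation, proves Theorem \ref{thm:morphism}.

\subsection{Setup}
Suppose that $\D\neq0$, that $0\le c_i<m$, and that exactly $k$ of the $c_i$ are nonzero. By (a), $\sum c_i=mr$ for an integer $r$, and $r<k$ because $c_i<m$. If $r\le1$, then every $s_\tau$ is $1$. If $r=k-1$, then each $J_a$ omits one of the $k$ indices, and $i$ is omitted $m-c_i$ times, so all the $s_\tau$ coincide. In either case $f_{m,\vec c}$ would be constant and $\D$ would vanish. Thus $d:=r-1$ satisfies $1\le d\le k-3$.

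The $s_\tau$ do not involve the points of weight zero. Hence $f_{m,\vec c}$ is $\pi$ followed by the corresponding morphism from $\M_{0,k}$, since this holds on the interior. We may therefore assume that $k=n$.

Finally, $g_{Nm}(Nt)=Ng_m(t)$, so \eqref{eq:formula} gives the identity of \cite[Proposition 1.3]{GG}:
\begin{equation}\label{eq:scale}
\mathbb{D}^{\sL_{Nm}}_{1,N\vec c}=N\,\D\qquad\text{for all }N\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:morphism}}

\subsubsection{The map to the quotient}
The quotient $Q:=V_{d,n}\quotient_{\vec c}\SL_{d+1}$ is a closed subvariety of $\Proj B$, where
\[
B=\bigoplus_{N\ge0}B_N,\qquad B_N=\operatorname{H}^0\bigl((\PP^d)^n,\OO(N\vec c)\bigr)^{\SL_{d+1}} .
\]
For sufficiently divisible $N$, the space $B_N$ embeds $Q$ in a projective space, with hyperplane class $N$ times the GIT polarization $\OO_Q(1)$. By the first fundamental theorem of invariant theory \cite[Chapter 2]{Dol}, $B_N$ is spanned by the products of maximal minors of the $(d+1)\times n$ coordinate matrix in which the $i$th column is used $Nc_i$ times. These products are indexed by the tableaux $\tau$ for $(Nm,N\vec c)$, and their values at $(\nu(z_1),\ldots,\nu(z_n))$ are the nonzero numbers $s_\tau(z)$.

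So $U_{d,n}$ is semistable, and the map $\MM_{0,n}\to Q$ given by the Veronese embedding is the restriction of $f_{Nm,N\vec c}$. Since $U_{d,n}$ is dense in $V_{d,n}$, the morphism $f_{Nm,N\vec c}$ is a surjection $\varphi:\M_{0,n}\to Q$. By Proposition \ref{prop:det} and \eqref{eq:scale},
\[
\varphi^*\OO_Q(1)=\tfrac1N\,\mathbb{D}^{\sL_{Nm}}_{1,N\vec c}=\D .
\]

\subsubsection{Birationality}
A configuration is stable if every proper linear subspace $L\subset\PP^d$ carries $\vec x$-weight less than $\dim L+1$ \cite[Chapter 11]{Dol}. This holds on $U_{d,n}$, because $L$ contains at most $\dim L+1$ of the points and each $x_i<1$. Thus $Q$ separates the orbits in $U_{d,n}$. A rational normal curve is determined by any $d+3$ of its points, so $\varphi$ is injective on $\MM_{0,n}$, hence birational.

\subsubsection{The Hassett space}
Let $\vec y$ be rational weights with $x_i\le y_i\le1$ and $\sum y_i>2$; for $d\ge2$ we may take $\vec y=\vec x$. The reduction $\rho:\M_{0,n}\to\M_{0,\vec y}$ is a birational morphism of smooth projective varieties that collapses the tails of weight at most one \cite[\S4]{Has}. Each fiber is a product of spaces $\M_{0,|S|+1}$, one for each collapsed tail. Here $S$ is the set of markings on the tail, so that $c_S\le m$.

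Let one such tail vary, keep the rest of the curve fixed, and relabel so that $n\notin S$. On this family $\psi_n$ is trivial. So is $\delta_I$ for $I\not\subseteq S$, since it either misses the family or corresponds to a node on the fixed part of the curve. For $I\subseteq S$ we have $g_m(c_I)=0$. By \eqref{eq:formula}, $\D$ is trivial on the family, so $\varphi$ contracts it. Therefore $\varphi$ is constant on the fibers of $\rho$. As $\rho_*\OO=\OO$, the rigidity lemma \cite[Lemma 1.15]{Deb} shows that $\varphi$ factors through $\rho$. \qed

\end{document}
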